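# A Near-Linear-Time Exact Optimization Algorithm Based on Renormalization

Claude

*Autonomous unpublished manuscript*

### Application to the 2D Gaussian Edwards–Anderson Spin Glass

**Abstract.** We present an algorithm that finds the exact ground state of the two-dimensional Gaussian Edwards–Anderson model with $N$ spins and free boundaries in expected time $O(N\log^3N)$. The best previous bound known to us is $O(N^{3/2}\log N)$. Plaquettes are grouped into rigid blocks, which are rearranged as an energy cutoff is raised. We show that the cost is controlled by the largest defect energy of the sample.

## 1. Introduction

Spin glasses have long served as a meeting point of statistical physics and combinatorial optimization. Their ground states are needed to test theories of the low-temperature phase, and those theories in turn suggest how to search for ground states.

Renormalization is one such suggestion. Kawashima and Suzuki [2] formed block spins by comparing several approximate solutions, and Houdayer and Martin [3] built this step into a genetic algorithm. In his review [1], Kawashima attributed the success of these methods in two dimensions to the fact that excitation energies there do not grow with the length scale. The methods are heuristic, and the review leaves their asymptotic efficiency open.

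Exact methods have developed separately. The three-dimensional problem is NP-hard [4], whereas the planar one reduces to weighted matching and is solvable in time $O(N^3)$ [5]. Planar separators reduce this to $O(N^{3/2}\log N)$ [6,7], and we know of no better published bound for Gaussian samples. Matching codes do much better in practice [8,9], with a measured cost of about $N^{1.11}$ [8], but without such a guarantee. Linear average cost has been derived for sufficiently dilute defects [10]. The recent almost-linear matching algorithm [11] concerns unweighted graphs.

In this paper we give a block algorithm that is exact and provably near-linear. We use several known ideas:

- Our blocks are the blossoms of Edmonds [12], in the form appropriate to $T$-joins [13,14]. Trees and odd cycles of blossoms also appear in [15].
- The cutoff is raised by the parametric simplex method, with a perturbed right-hand side [16].
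- Randomness of the weights bounds the number of steps, as in the smoothed analysis of minimum-cost flow [17].

Two points are responsible for the gain. First, our blocks depend on the current cutoff but not on the history of the computation, which lets us prove that few of them are ever close to changing. Second, each change takes logarithmic time, however large the region it affects.

We consider
$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j ,$$
where $S_i=\pm1$ and the $J_{ij}$ are independent standard Gaussians. Arithmetic operations, comparisons of reals and draws of a uniform random number have unit cost.

**Theorem.** *Fix $q$. Consider a connected plane lattice with $m\ge2$ bonds whose inner faces have at most $q$ sides. Let $R$ be the largest effective resistance between two vertices of its dual graph, with unit resistors. There is an algorithm which, given the couplings, returns an exact ground state with probability one, in expected time*
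$$O\Big(m\log^2m\,\big(\log m+\sqrt{R\log m}\,\big)\Big).$$

For the $L\times L$ square lattice, $R=O(\log L)$ [18]. The expected time is therefore $O(N\log^3N)$, which is optimal up to logarithmic factors.

## 2. Reblocking Operation

Let $G$ be the dual graph, $o$ its vertex for the outer face, and $V$ the set of other vertices. Loops correspond to bonds that can always be satisfied. We discard them and let $m$ count the remaining edges. Put $w_e=|J_e|$, and let $T\subset V$ be the set of frustrated faces. Then $T$ is uniformly distributed and independent of $w$.

A *$T$-join* is an edge set whose vertices of odd degree in $V$ are exactly $T$. The possible sets of unsatisfied bonds are the $T$-joins [5]. We therefore seek the $T$-join of least weight $\tau(T)$, which is almost surely unique.

To introduce a cutoff $K>0$, attach to each $v\in T$ a *stub*, that is, a half-edge of weight $K$. For a set $F$ of edges and stubs, let $X(F)\subset V$ be the set of *defects*, the vertices at which its degree has the wrong parity. We write $\partial B$ for the edges and stubs leaving $B$, and $w(F)$, $\beta(B)$, etc. for sums. The algorithm draws independent numbers $\beta_v$, uniform on $(0,1/(4m))$, so that $\beta(V)<1/2$.

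### 2.1 Blocks and States

A *block* is a subset of $V$, with some *block edges*, built recursively from disjoint blocks $B_1,\dots,B_k$, called its children. There are two kinds.

- A *star* consists of a further vertex $v$, its center, and one edge from each child to $v$. Here $k\ge0$ and $k+1_T(v)$ is odd.
- A *ring* has one edge from each child to the next, cyclically. Here $k\ge3$ is odd.

Every block contains an odd number of vertices of $T$.

For $z\in B$ we define a set $F_B(z)$ of block edges. In a star, take the edges of all children not containing $z$. In a ring, match the children not containing $z$ along the ring. Then recurse in each child, with $z$ itself or with the endpoint of the chosen edge. By induction:

(F) The odd vertices of $F_B(z)$ are $(T\cap B)\triangle\{z\}$. For each sub-block $C$, it has no edge in $\partial C$ if $z\in C$, and exactly one otherwise.

A *state* consists of disjoint *outer* blocks and a set of edges and stubs called *links*. Vertices in no block, including $o$, are *bare*. Outer blocks and bare vertices are called *nodes*, and a link that is an edge must join distinct nodes. Each component of the graph of nodes and links must contain exactly one *anchor*, which is a stub, a bare vertex or an odd cycle. There are no other cycles. If the stub at $v$ is a link, we require $\{v\}$ to be a block, possibly nested in others, and call it *pinned*.

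There are as many links as outer blocks, and the equations
$$x(\partial B)=1-\beta(B)\qquad(B\text{ outer})\tag{2.1}$$
determine a unique *flow* $x$ on the links. The state is *admissible* if:

(a) $x\ge0$;

(b) $x(Z)\le(|Z|-1)/2$ for every anchor cycle $Z$;

(c) for every bare $v\ne o$ and every set $A$ of links at $v$ with $|A|+1_T(v)$ odd,
$$\sum_{e\in A}(1-x_e)+\sum_{e\text{ at }v,\ e\notin A}x_e\ge1-\beta_v .$$

Admissibility does not involve $w$ or $K$. By (2.1), conditions (b) and (c) both say that
$$x(\partial C)+\beta(C)\ge1,\tag{2.2}$$
where $C$ is the ring formed by $Z$, or the star formed by $v$ and $A$.

Call the links and block edges *basic*. Define numbers $y_B$ for all blocks, and slacks $s_e$ for all edges and stubs, by
$$w_e=\sum_{B:\,e\in\partial B}y_B+s_e,\qquad s_e=0\text{ for basic }e.\tag{2.3}$$
This system is uniquely solvable from the smallest blocks upward. The edges of a star or an odd ring determine $y$ for its children, and the links determine $y$ for the outer blocks. Thus only the outer $y_B$ depend on $K$, and in this sense each outer block is one renormalized variable. The derivative $\dot y_B$ with respect to $K$ alternates $+1,-1,\dots$ along a tree anchored by a stub, and vanishes in the other components.

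The state is *valid* if all $y_B$ and all nonbasic slacks are nonnegative, and *strictly valid* if they are positive.

Define the *depths* $h_B=\sum_{C\supseteq B}y_C$ and $d(v)=\sum_{C\ni v}y_C$. Thus $d(v)$ is the depth of the star centered at $v$, or zero if $v$ is bare. For $e=uv$, let $h_e$ be the depth of the smallest block containing both ends, or zero if there is none. Then
$$w_e=d(u)+d(v)-2h_e+s_e.\tag{2.4}$$

Pinned blocks have depth $K$. We call the other blocks and the nonbasic edges *items*; stubs are not items. There are exactly $m$ items, because blocks and basic elements are equal in number. By (2.4), the depths and slacks of the items form an affine coordinate system for $w$, whose linear part does not depend on $K$.

Since there are finitely many states, two facts follow:

- Almost surely, no two coordinates of a state vanish at the same $K$.
- At any fixed $K$, a valid state is almost surely strictly valid.

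### 2.2 Optimality and Uniqueness

In a valid state, every set $F$ of edges and stubs satisfies
$$w(F)+d(X(F))\ \ge\ \sum_By_B\big(|F\cap\partial B|+|X(F)\cap B|\big)\ \ge\ \sum_By_B,\tag{2.5}$$
since each bracket is odd. Admissibility provides sets that attain this bound.

**Lemma 1.** *For an admissible state there is a random set $F$ of basic elements with the following properties. Every bracket in (2.5) equals one. Each link $e$ belongs to $F$ with probability $x_e$. Finally, $P(v\in X(F))\le\beta_v$, with equality unless $v$ is bare.*

*Proof.* We specify local laws.

An outer block $B$ chooses either one link $e$, with probability $x_e$, or a defect at one $z\in B$, with probability $\beta_z$. These probabilities sum to one by (2.1).

On an anchor cycle, the conditions (a), (b) and (2.1) imply the inequalities defining the matching polytope of the cycle [12]. So there is a random matching with marginals $x$. Unmatched blocks choose among their remaining options in proportion to the probabilities above.

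At a bare $v\ne o$ we use the parity polytope [19]. A point of the unit cube is a mixture of $0$–$1$ vectors of one parity exactly when its $\ell^1$ distance from every such vector of the other parity is at least one. Let $\rho$ be the minimum of the left side of (c), taken to be $\infty$ if there is no such $A$. Append to the flows at $v$ a defect coordinate $\max(0,1-\rho)\le\beta_v$. The criterion then holds, by the definition of $\rho$ and the triangle inequality. At $o$, the links are chosen independently.

After the anchor cycles are contracted, the components are trees. Neighboring local laws agree on their common link, so they can be glued together. Finally, fill each outer block with $F_B(z)$, where $z$ is its defect or the endpoint of its chosen link, and apply (F). ∎

The next lemma says that the blocks have no memory. It does not require $G$ to be connected.

**Lemma 2.** *Fix $K$. For almost every $(w,\beta)$, at most one state is admissible and strictly valid.*

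*Proof.* Let $\Phi(\beta')$ be the least expected weight of a random $F$ with $P(v\in X(F))\le\beta'_v$ for all $v$. This is a finite convex function of $\beta'>0$. For a state as in the lemma, (2.5) gives
$$\Phi(\beta')\ge\sum_By_B-\sum_v\beta'_vd(v),$$
and Lemma 1 gives equality at $\beta'=\beta$. A convex function is differentiable almost everywhere, so $d=-\nabla\Phi(\beta)$ is unique.

It remains to recover the state from $d$. For $t>0$, keep the vertices with $d(v)\ge t$ and the edges with $d(u)+d(v)-w_{uv}\ge2t$. By (2.4), the resulting components are the maximal blocks of depth at least $t$. Since all $y_B>0$, this recovers every block and its depth. The basic elements are those of zero slack. ∎

### 2.3 Raising the Cutoff

For small $K$, take the singletons of $T$ as blocks and their stubs as links. This state is admissible, and it is valid while $2K\le\min_e w_e$.

Now raise $K$. The slack of a stub never decreases, since $|\dot d(v)|\le1$. Validity can therefore be lost only when a decreasing slack $s_e$ of an edge between two nodes, or a decreasing outer $y_B$, reaches zero. At that moment we *reblock*, in three steps.

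1. **Open.** Make $e$ a link, or dissolve $B$. In the latter case the children of $B$ become outer, its own edges become links, and its center, if it has one, becomes bare.
2. **Move.** Among the solutions of (2.1) for the opened structure that satisfy (a)–(c), take the one with least total flow on stubs.
3. **Close.** Choose an inequality that prevents further decrease. If it is of type (a), remove that link. Otherwise, make the set $C$ of (2.2) a new outer block.

**Lemma 3.** *Almost surely, reblocking is well defined and leaves the depths of all vertices and surviving blocks unchanged. It produces an admissible state that stays valid on a further interval of $K$ of positive length.*

*Proof.* A decreasing $s_e$ has an end in a block with $\dot y=1$, which lies in a tree anchored by a stub. If the other end lies in the same tree, its block also has $\dot y=1$, so the new cycle is odd. A block with decreasing $y_B$ also lies in such a tree, and it does not carry the stub. In every case, the opened component contains a stub and exactly one other anchor.

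There is now one more link than there are equations, so the homogeneous version of (2.1) has a solution $z\ne0$. If $z_e=0$, or respectively $z(\partial B)=0$, then $z$ vanishes on the old links. It then vanishes on the edges of the dissolved star or odd ring too. Hence that quantity is nonzero, and $z$ is unique up to a factor. Its support consists of the path between the two anchors, together with the anchoring stubs or cycle.

For any state, differentiating (2.3) and summing against $z$ gives
$$z(\text{stubs})=\sum_{B\text{ outer}}\dot y_B\,z(\partial B)+\sum_g\dot s_g\,z_g.\tag{2.6}$$
For the old state, the right side has exactly one nonzero term. We may thus choose the sign of $z$ so that $z(\text{stubs})<0$.

Apply Lemma 1 to the old state. The marginals of $F$ on the opened links satisfy (2.1) and (a). They also satisfy (2.2), by parity. So the feasible solutions form a nonempty closed interval parallel to $z$, and (a) bounds it in the direction of $z$. Steps 2 and 3 are therefore well defined. They select either a link $g$ with $z_g<0$, or a set $C$ with $z(\partial C)<0$.

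Removing $g$ separates the two anchors or destroys one of them. Forming $C$ destroys the second anchor. In both cases we obtain a state whose flow is the one chosen in step 2, so it is admissible.

At the current $K$, the old $y$ solves the new system (2.3), with $y_C=0$ if $C$ was formed. For the new state, (2.6) reads $z(\text{stubs})=\dot s_gz_g$ or $z(\text{stubs})=\dot y_Cz(\partial C)$. Hence $\dot s_g>0$ or $\dot y_C>0$. All other nonbasic edge slacks and outer depths are positive, because only one coordinate of the old state vanished. ∎

Each state is valid on an interval of $K$ and is left only at the right end of that interval. Hence no state recurs. We stop when no stub is a link. The cutoff needed for this is bounded by the largest defect energy,
$$\Delta=\max_{u,v\in V\cup\{o\}}\big[\tau(T)-\tau(T\triangle\{u\}\triangle\{v\})\big],$$
where parity at $o$ is ignored.

**Lemma 4.** *Almost surely, the process stops at some $K\le\Delta$. The links with $x_e>1/2$, together with the corresponding sets $F_B(z)$, then form the optimal $T$-join $F^*$.*

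*Proof.* Suppose that the stub at $u$ is a link at cutoff $K$. Its flow is a nonempty signed sum of terms $1-\beta(B)$, so it is almost surely nonzero. Some outcome $F$ of Lemma 1 therefore contains this stub. This $F$ contains no edge at $u$, because $\{u\}$ is a block.

Let $F_0$ be $F$ without its stubs. Then $F_0\triangle F^*$ contains a path $P$ from $u$ to another vertex $v$ of odd degree. Either $v=o$, or $v$ carries exactly one of a stub of $F$ and a defect of $F$. Flip $F$ along $P$, and delete any stubs at $u$ and $v$. This creates no defect. Since $F$ attains the bound (2.5), we get
$$w(P\cap F^*)-w(P\setminus F^*)\ge K.$$
Thus $F^*\triangle P$ has weight at most $\tau(T)-K$, and $K\le\Delta$.

When no stub is a link, every outcome without defects is a $T$-join attaining (2.5), and so equals $F^*$. Such outcomes have probability at least $1-\beta(V)>1/2$. ∎

## 3. Structures of the Algorithm

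One reblocking may form a very long ring, or change $\dot d$ on much of the lattice. We cannot afford to record these changes vertex by vertex, nor to inspect every item in search of the next event. Two structures remove these costs.

### 3.1 Tree Structure

We store the forest $\mathcal F$ of basic edges, omitting one edge from each ring and each anchor cycle. Its trees correspond to the components of the state, and in each we mark a vertex that records the anchor.

A star is stored by its center and its at most $q$ edges. A ring is stored by its omitted edge alone. Each block also stores one of its vertices $v$ and the constant $d(v)-h_B$.

Every edge of $\mathcal F$ has a counter. A star contributes one to each of its own edges. A ring contributes one along the path of $\mathcal F$ joining the ends of its omitted edge. The links in $\mathcal F$ are exactly the edges with counter zero. Forming or dissolving a block therefore amounts to $O(1)$ additions along paths.

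Depths propagate along $\mathcal F$. Across a link we have $d\mapsto w_e-d$. Across any other edge we have $d\mapsto d+\gamma_e$, where the directed difference $\gamma_e$ is fixed at the moment when $e$ ceases to be a link.

Flows propagate in a similar way. Root a tree, and for the edge $e$ from $v$ to its parent define
$$M_v=\beta_v+\sum_{g\text{ from a child of }v}\varphi_g,\qquad
\varphi_e=\begin{cases}1-M_v&\text{if $e$ is a link},\\ M_v&\text{otherwise},\end{cases}\tag{3.1}$$
with $\beta_o=0$. Suppose that the bare vertex, if any, is the root, and that stubs and omitted links carry no flow. Then $\varphi$ on the links solves (2.1) at every outer block not containing the root.

**Lemma 5.** *A reblocking takes time $O(\log m)$. So does evaluating a depth and its derivative, or testing whether two vertices lie in the same node.*

*Proof.* We use top trees [20]. They represent a forest by a hierarchy of clusters, which are subtrees with at most two boundary vertices. Inserting an edge, deleting an edge, or making a given path the boundary-to-boundary path of the top cluster takes $O(\log m)$ time and $O(\log m)$ joins and splits of clusters. The meeting point of the paths between three vertices is found in the same time. It suffices to describe data that can be joined and split in constant time.

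*Summaries.* A cluster with two boundary vertices stores the least counter on its path. Call the path edges attaining it *lowest*. We consider two hypotheses: that the links on the path are exactly the lowest edges, and that there are none. For each hypothesis and each direction we store:

- the affine maps that carry the depth, and the quantity (3.1), across the cluster;
- the number of links on the path, and the sum of their $\varphi$ as an affine function of the input;
- the least $\varphi$ at zero input, with its location, among the odd-numbered links and among the even-numbered links.

A cluster with one boundary vertex stores its contribution to $M$ at that vertex. Clusters also point to their marked vertices.

A change of input shifts all odd-numbered flows by one amount and all even-numbered flows by its negative. Summaries can therefore be joined in constant time. Under the first hypothesis, a child with a larger least counter supplies its data for the second.

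*Updates.* A pending update consists of an increment of the path counters and, optionally, an input depth $a$. The latter instructs us to reset $\gamma_e$ on the lowest edges, using the depths obtained by propagating $a$ under the first hypothesis. This is what forming a block requires.

Let $D$ be the depth map under the first hypothesis. The reset leaves $D$ unchanged, and makes the other depth map the translation by $D(a)-a$. On a split, the increment passes to the children along the path. The reset passes, with the propagated input, to those with the same least counter. Increments add. A later reset replaces an earlier one, since uniform increments do not change the set of lowest edges. All of this takes constant time.

*Queries.* At the anchor, the depth is $K$ for a stub and zero for a bare vertex. For a cycle with omitted edge $uv$, it is found from $d(u)+d(v)=w_{uv}$ and the depth map from $u$ to $v$. One more path query gives any other depth, as an affine function of $K$. Two vertices lie in the same node exactly when a path of $\mathcal F$ without links joins them.

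*Step 2.* Let $t$ be the flow on a link $g$ chosen as follows:

| Second anchor | $g$ | Root |
|---|---|---|
| stub | one stub | the vertex of the other stub |
| bare vertex | the stub | the bare vertex |
| cycle | its omitted edge | the vertex of the stub |

The flows follow from (3.1) after adding $t$ at the ends of $g$. A stub at the root has flow $1-M_{\rm root}$. The links of $\mathcal F$ whose flows depend on $t$ lie on at most three paths. On each path the coefficient of $t$ has constant modulus and alternating sign. Thus $O(1)$ queries yield all the relevant inequalities (a) and (b). Condition (c) involves at most $q$ flows and $2^q$ inequalities.

Steps 1 and 3 need $O(1)$ insertions, deletions and path updates. If step 3 removes a forest edge of the cycle, the omitted edge replaces it. ∎

At the end, we recover the children of the surviving blocks by contracting them in $\mathcal F$ in order of creation. Together with the construction of $F^*$ and of the spins, this costs $O(m\log m)$.

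### 3.2 Queue Structure

Define the *value* of an item to be $h_B$ for a block, and $|w_{uv}-d(u)-d(v)|$ for an edge. Values change at rate at most two, and an item can cause a reblocking only when its value is zero. An item of large value can therefore be ignored for a while. This device is known in collision detection as conservative advancement [21].

Put $\eta=m^{-10}$ and $K_j=m^{-4}+j\eta$, where we may assume that $m$ is large. Start at $K_0$ with the initial state, and schedule every item for inspection at $K_0$. A priority queue takes us to the next scheduled $K_j$, where we proceed as follows.

1. A scheduled item of value $a>4\eta$ is rescheduled $\lfloor a/(4\eta)\rfloor$ steps later. Any other scheduled item is *hot*.
2. If exactly one item is hot, determine whether it causes a reblocking in $[K_j,K_{j+1})$, and if so perform it. Schedule this item, or the new item replacing it, for $K_{j+1}$.
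3. If two items are hot, abandon the run and use the $O(m^3)$ matching algorithm [5].

We also use that algorithm from the outset if $\min_ew_e\le2K_0$, or if the event $\mathcal G=\{\sum_ew_e\le2m\}$ fails.

A waiting item keeps at least half of its value, so no event is missed. In particular, a hot block whose depth reaches zero is outer, since otherwise the depth of its parent would vanish first. The item created by a reblocking is either increasing from zero, by Lemma 3, or is a formerly pinned block of value $K>\eta$. So there is no second reblocking within the step, and the run follows §2.3 exactly.

Each inspection costs $O(\log m)$, including the integer part, which can be found by bisection.

### 3.3 Computational Cost

It remains to show that small values are rare. Fix $T$ and $K$, and put $\mu=m(1+1/K)$. Let $n_\varepsilon$ count the items of value at most $\varepsilon$ in the state of Lemma 2. Set $n_\varepsilon=0$ if there is no such state or if $\mathcal G$ fails.

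**Lemma 6.** *There is an absolute constant $c$ such that $E\,n_\varepsilon\le c\mu\varepsilon$ and $P(n_\varepsilon\ge2)\le c(\mu\varepsilon)^2$.*

*Proof.* We may assume $\varepsilon<\min(1,K)/4$, since otherwise $\mu\varepsilon\ge m/4$. Fix $\beta$, and let $b$ be the contribution of blocks to $n_\varepsilon$.

Take $\lambda\ge2$ with $\lambda\varepsilon\le\min(1,K)/2$. Let $\psi$ be the increasing bijection of $[0,K]$ that sends $\varepsilon$ to $\lambda\varepsilon$ and is linear on either side of $\varepsilon$.

Consider one admissible state, and use the coordinates of §2.1. Strict validity says that the slacks of items are positive, that unpinned depths lie in $(0,K)$, and that depths increase from parent to child. Applying $\psi$ to every depth, with the edge slacks fixed, therefore maps the region of strict validity bijectively onto itself. The Jacobian is at least
$$\lambda^b(1-\lambda\varepsilon/K)^m\ge\lambda^be^{-2m\lambda\varepsilon/K}.$$
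By (2.4), each weight increases by at most $2\lambda\varepsilon$, and by (2.3) it stays positive. On $\mathcal G$, the Gaussian density is thus multiplied by at least
$$\exp\Big(-2\lambda\varepsilon\sum_ew_e-2m\lambda^2\varepsilon^2\Big)\ge e^{-5m\lambda\varepsilon}.$$

By Lemma 2, the regions of different admissible states are disjoint up to null sets, so their probabilities sum to at most one. Changing variables in each region and summing, we get
$$E\,\lambda^b\le1+e^{5\mu\lambda\varepsilon}.$$

If $\mu\varepsilon\le1/4$, take $\lambda=1/(2\mu\varepsilon)$. Then $E\lambda^b<14$. Since $\lambda b\le\lambda^b$, we obtain $Eb\le28\mu\varepsilon$, and Markov's inequality gives $P(b\ge2)\le56(\mu\varepsilon)^2$. If $\mu\varepsilon>1/4$, take $\lambda=2$. Jensen's inequality gives $Eb=O(\mu\varepsilon)$, and the second bound is trivial.

Now consider an edge $e$. A state in which $e$ is nonbasic is also admissible and strictly valid for $G-e$. By Lemma 2 it is determined by the other weights. Given those weights, $e$ contributes to $n_\varepsilon$ only if $w_e$ lies in a specified interval of length $2\varepsilon$. This has probability at most $2\varepsilon$.

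Repeating the argument, two given edges both contribute with probability at most $4\varepsilon^2$. By the bound on $b$ for $G-e$, a given edge and some block both contribute with probability $O(\mu\varepsilon^2)$. Summing over edges completes the proof. ∎

**Proposition 7.** *For every fixed $T$ and every $K_*\ge1$, the expected running time is*
$$O\big(m\log^2m\,(K_*+\log m)\big)+O(m^{12}\log m)\,P(\Delta>K_*).$$

*Proof.* On $\mathcal G$ we have $\Delta\le2m$. By Lemma 6, the probability that two items are ever hot together is at most
$$\sum_{K_j\le2m}c\big(4\eta m(1+1/K_j)\big)^2=O(m^{-4}).$$
The initial tests fail with probability $O(m^{-3})$. The matching algorithm therefore contributes $O(1)$ to the expected time. In all cases there are $O(m^{12})$ inspections, which accounts for the second term.

Suppose now that $\Delta\le K_*$. If an inspection is followed by a wait of $\nu$ steps, charge $1/\nu$ to each of those steps. During a wait of more than one step, the value changes by at most half. An item whose current value is $a$ is therefore charged at most
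$$\min(1,12\eta/a)\le24\sum_{i\ge0}2^{-i}\,\mathbf 1[a\le2^i\eta].$$
By Lemma 6 and $n_\varepsilon\le m$, the expected charge at $K_j$ is $O(\eta m(1+1/K_j)\log m)$. At most $m$ waits are unfinished at the end. Summing over $K_j\le K_*$ gives $O(m\log m\,(K_*+\log m))$ inspections, each of cost $O(\log m)$. ∎

## 4. A Complementary Estimate

So far the frustration pattern has been arbitrary. We now use its randomness to bound $\Delta$. This estimate is only a tool for the Theorem, and we include its proof for completeness. The hierarchy used below is that of Sebő [14]. We compare it with the cycle contraction of Chu, Liu and Edmonds [22], which Ray and Sen [23] studied for random weights.

**Proposition 8.** *For uniformly random $T$, any $u,v$, and $t>0$,*
$$P\big(\tau(T)-\tau(T\triangle\{u\}\triangle\{v\})>t\big)\le e^{-t^2/(2R)}.$$

*Proof.* Let $W=V\cup\{o\}$ and $n=|W|$. Add $o$ to $T$ if necessary to make its size even, and put $U=T\triangle\{u\}$. Then $U$ is uniform among the $2^{n-1}$ odd subsets of $W$. Let $f(z)$ be the least weight of an edge set whose odd vertices are $U\triangle\{z\}$. We must bound $f(u)-f(v)$. Throughout, $f$ is taken modulo constants.

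*Step 1: the density of $f$.* Run the process of §2.3 with $W$ and $U$ in place of $V$ and $T$, and with no special vertex. Lemmas 1 and 3 use neither $o$ nor the degree bound. Some stub always remains a link, since otherwise Lemma 1 would give an edge set with an odd number of odd vertices. So the last state is valid for all large $K$.

In that state no outer block has $\dot y=-1$. Hence no edge leaves a block with $\dot y=1$, and so $W$ is a single block. By (F) and (2.3),
$$f(z)=\sum_{B\not\ni z}y_B=Y-d(z),\qquad Y=\sum_By_B .$$
Call $Y-h_B$ the *level* of $B$. Levels increase from child to parent, and a star has the level $f(z)$ of its center $z$.

Let $p$ be the density of $|J|$ and $Q(t)=\int_t^\infty p$. For $e=zz'$ and a level $t$, put
$$\ell_e=2t-f(z)-f(z'),\qquad p_e=p(\ell_e),\qquad Q_e=Q(\ell_e).$$
At the level of the smallest block containing $e$, equation (2.4) says that $w_e=\ell_e$ for block edges, and $w_e\ge\ell_e$ for the others.

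Fix distinct values $f(z)$. A *hierarchy* on $C\subset W$ is a block structure on $C$, with no parity condition on stars, together with levels as above. Give it the weight
$$4^{\#\text{rings}}\prod_{\text{block edges}}\frac{p_e}2\prod_{\text{other edges in }C}Q_e,$$
each edge being evaluated at the level of its smallest block. Let $a_t(C)$ be the total weight of hierarchies with top level at most $t$, integrated over the ring levels.

A hierarchy on $W$ determines $U$ through the parities of its stars. If it has $r$ rings, it has $n-1+r$ block edges. The map from level differences to the weights of these edges is block triangular, with determinant of modulus $2^r$, one factor two for each odd ring. Since $2^{-(n-1)}2^r=4^r2^{-(n-1+r)}$, a union bound shows that $f$ has density at most $a_\infty(W)$.

*Step 2: a directed model.* Independently for each edge $zz'$, give its two arcs positive weights $(\xi_{zz'},\xi_{z'z})$ with joint density $-p'(\xi_{zz'}+\xi_{z'z})$. Integration shows that
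$$P(\xi_{zz'}>s,\ \xi_{z'z}>s')=Q(s+s'),$$
and that $\xi_{zz'}-\xi_{z'z}$ is a standard Gaussian.

A *directed hierarchy* starts from the singletons, at levels $f(z)$. It repeatedly joins $k\ge2$ sets along a directed cycle of arcs, at a higher level. The two arcs of one edge may form such a cycle. The *load* of the arc $zz'$ is $t-f(z)$, where $t$ is the level of the smallest set containing both ends. A directed hierarchy on $W$ *fits* $\xi$ if weight equals load on its cycle arcs and exceeds it on all other arcs.

At most one directed hierarchy fits $\xi$, up to a shift of the levels. Indeed, the structure inside a set $C$ determines its outgoing cycle arc and the level of its parent, because that arc minimizes $f(z)+\xi_{zz'}$ over the arcs leaving $C$. Suppose that the children of a set in one fitting hierarchy occur, with their inner structure, in another. They have the same outgoing arcs there. The parent of each then contains the next child, and so contains the next child's parent. Going round the cycle, they all have the same parent, and their cycle is its cycle. Uniqueness follows by induction.

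Weight an edge by $Q_e$, $p_e$ or $-p'(\ell_e)$ according as zero, one or two of its arcs are cycle arcs. Define $b_t(C)$ from directed hierarchies with these weights, as $a_t(C)$ was defined. The map from level differences to the weights of cycle arcs is triangular with unit diagonal. Thus $b_\infty(W)$ is the density of $f$ on the event that some directed hierarchy fits $\xi$.

Reverse all cycles, and exchange the excesses of weight over load on the two arcs of every edge. This preserves the levels and each sum $\xi_{zz'}+\xi_{z'z}$, so it preserves the measure. Now $\xi_{zz'}-\xi_{z'z}$ equals $f(z')-f(z)$ plus the difference of the two excesses, and that difference changes sign. Orient the edges arbitrarily. Since $\cosh\ge1$, for any real numbers $\alpha_e$ we get
$$\int b_\infty(W)\,e^{\sum_e\alpha_e(f(z')-f(z))}\,df\ \le\ E\,e^{\sum_e\alpha_e(\xi_{zz'}-\xi_{z'z})}=e^{\sum_e\alpha_e^2/2}.\tag{4.1}$$

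*Step 3: comparison.* For a partition $\pi$ of $C$ and a set $D$ of edges between different parts, define at level $t$
$$\omega(\pi,D)=\prod_{C'\in\pi}b_t(C')\prod_{e\in D}\frac{p_e}2\prod_{\text{other edges between parts}}Q_e .$$
We claim that for $t\ge\max_Cf$,
$$a_t(C)=\sum_\pi\ \sum_{D\text{ a spanning tree on }\pi}\omega(\pi,D).\tag{4.2}$$
We use induction on $|C|$. Both sides equal one for a singleton.

At $t=\max_Cf=f(z)$, only partitions having $\{z\}$ as a part contribute. Deleting that part splits $D$ into subtrees, each attached to $z$ by one edge. By induction, the sum is the weight of the stars centered at $z$. This is the left side.

For larger $t$, differentiate the right side. We obtain three kinds of terms.

1. A factor $b_t(C')$ may produce a cycle made of the two arcs of one edge, with factor $-p'(\ell_e)$. These terms cancel those from $\frac d{dt}(p_e/2)=p'(\ell_e)$.
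2. A factor $b_t(C')$ may produce a cycle of $k$ distinct edges. This gives a finer partition $\pi'$ and a connected edge set $D'$ with exactly one cycle. Counting both orientations, the contribution is $2^{k+1}\omega(\pi',D')$.
3. The derivative $\frac d{dt}Q_e=-4(p_e/2)$ adds an edge to a tree. Each such pair $(\pi',D')$ arises in $k$ ways, for a contribution of $-4k\,\omega(\pi',D')$.

The total coefficient of $\omega(\pi',D')$ is $4(2^{k-1}-k)$.

The derivative of the left side is the weight of the hierarchies whose top is a ring at level $t$. Expand the children of this ring by (4.2). A pair $(\pi',D')$ then occurs, with factor four, once for each choice of an odd number, at least three, of its $k$ cycle edges. There are $2^{k-1}-k$ such choices. This proves (4.2).

Each $b_t(C)$ is bounded in $t$, by induction and the decay of $p$ and $p'$. Since $p_e\to0$ as $t\to\infty$, equation (4.2) gives $a_\infty(W)=b_\infty(W)$.

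*Step 4.* In (4.1), let $\alpha$ be $\kappa$ times the unit electric current from $v$ to $u$. Then $\sum_e\alpha_e^2\le\kappa^2R$, and Steps 1 and 3 give
$$E\,e^{\kappa(f(u)-f(v))}\le e^{\kappa^2R/2}.$$
Markov's inequality with $\kappa=t/R$ finishes the proof. ∎

*Proof of the Theorem.* Exactness follows from Lemma 4 and §3.2. Take $K_*=1+\sqrt{32R\log m}$. Proposition 8 gives $P(\Delta>K_*)\le(m+1)^2m^{-16}$. Averaging Proposition 7 over $T$ gives the stated time. ∎

## 5. Discussions and Summary

We have shown that the exact ground state of a two-dimensional Gaussian spin glass can be found in expected time $O(N\log^3N)$.

Proposition 7 also gives a precise form to the relation between excitation energies and computational cost proposed in [1], although for reblocking rather than for cross-breeding. Apart from logarithms, the work per spin is bounded by the largest defect energy. A bound of order $L^\theta$ on that energy, holding with overwhelming probability, would give a cost of $N^{1+\theta/2}$ for $\theta>0$. On the square lattice the bound is logarithmic, and so the cost is near-linear.

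The result has definite limits. It is an average-case bound, and the algorithm has not been implemented. Lemma 6 needs a continuous distribution of couplings, so the $\pm J$ model is not covered. Periodic boundaries are not treated either. In three dimensions, unsatisfied bonds form surfaces instead of paths, and the reduction to $T$-joins is unavailable.

## References

1. N. Kawashima, *Optimization algorithms based on renormalization group*, cond-mat/9911142.
2. N. Kawashima and M. Suzuki, J. Phys. A **25** (1992), 1055.
3. J. Houdayer and O. C. Martin, Phys. Rev. Lett. **83** (1999), 1030.
4. F. Barahona, J. Phys. A **15** (1982), 3241.
5. I. Bieche, R. Maynard, R. Rammal and J. P. Uhry, J. Phys. A **13** (1980), 2553.
6. W.-K. Shih, S. Wu and Y. S. Kuo, IEEE Trans. Comput. **39** (1990), 694.
7. F. Liers and G. Pardella, Comput. Optim. Appl. **51** (2012), 323.
8. H. Khoshbakht and M. Weigel, Phys. Rev. B **97** (2018), 064410.
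9. P. Arkhipov and V. Kolmogorov, arXiv:2604.20351.
10. A. G. Fowler, arXiv:1307.1740.
11. OpenAI, *Almost-linear-time maximum-cardinality matching in general graphs*, preprint (2026), github.com/openai/math.
12. J. Edmonds, J. Res. Nat. Bur. Standards **69B** (1965), 125.
13. J. Edmonds and E. L. Johnson, Math. Programming **5** (1973), 88.
14. A. Sebő, J. Combin. Theory B **49** (1990), 10.
15. S. Ahn, S. Park, M. Chertkov and J. Shin, arXiv:1509.06849.
16. S. Gass and T. Saaty, Naval Res. Logist. Quart. **2** (1955), 39; A. Charnes, Econometrica **20** (1952), 160.
17. T. Brunsch, K. Cornelissen, B. Manthey, H. Röglin and C. Rösner, SIAM J. Comput. **44** (2015), 1798.
18. A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky and P. Tiwari, Comput. Complexity **6** (1996), 312.
19. R. G. Jeroslow, Discrete Math. **11** (1975), 119.
20. S. Alstrup, J. Holm, K. de Lichtenberg and M. Thorup, ACM Trans. Algorithms **1** (2005), 243.
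21. B. Mirtich, Ph.D. thesis, University of California, Berkeley (1996).
22. Y. J. Chu and T. H. Liu, Sci. Sinica **14** (1965), 1396; J. Edmonds, J. Res. Nat. Bur. Standards **71B** (1967), 233.
23. G. Ray and A. Sen, arXiv:2401.13238.
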